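\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ep}{\epsilon}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\age}{age}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[The generalized Mari\~no-Vafa formula]{A Short Proof of the Generalized Mari\~no-Vafa Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zong's Mari\~no-Vafa formula for cubic Hurwitz-Hodge integrals of a finite abelian group, which includes the original Mari\~no-Vafa formula. The cut-and-join equation is obtained by localizing an integral over the stable maps to a football, an integral that vanishes for dimension reasons. The only auxiliary contributions come from rational curves with two or three special points. The proof uses no relative stable maps, rubber integrals or Hurwitz numbers, and assumes the value of no Hodge integral in positive genus.
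\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Witten and Donaldson-Thomas invariants of a toric Calabi-Yau 3-orbifold are both assembled from local pieces, one for each torus fixed point; see \cite{AKMV,LLLZ} for the smooth case and \cite{BCY,Ros} for orbifolds. On the Gromov-Witten side the local piece, called the vertex, is a series of cubic Hodge integrals depending on a framing $\tau$. Mari\~no and Vafa \cite{MV} predicted a Schur function expansion for the one-leg vertex of $\bC^3$, and their formula was established in \cite{LLZ1,OP}. Zong \cite{Zong} extended it to an effective leg of $[\bC^2/\bZ_a]\times\bC$, and then to all finite abelian groups. At $\tau=0$ his formula matches the one-leg Donaldson-Thomas vertex of \cite{BCY}.

In this paper we prove Zong's formula by a simpler argument. His proof compares the framing $\tau$ with the framing $0$, which requires an auxiliary family of integrals to be evaluated in every genus. We compare the framing $m+\ep$ with the framing $m$, for each integer $m\geq 0$, and only to first order in $\ep$. An auxiliary curve of genus $h$ with $k$ special points carries the factor $\ep^{2h-2+k}$, so only cylinders and pairs of pants survive. They give the cut-and-join equation at $\tau=m$, and this suffices because the vertex is polynomial in $\tau$.

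\subsection{The formula for $\bZ_a$}
Let $a\geq1$. We write $\Mbar_{g,c}(\cB\bZ_a)$ for the stack of connected genus $g$ twisted stable maps to $\cB\bZ_a$ with monodromies $c=(c_1,\dots,c_k)$ at the markings. As in \cite{JPT}, the marked gerbes are not trivialized. This stack is empty unless $\sum c_i=0$, and then it has degree $a^{2g-1}$ over $\Mbar_{g,k}$. The classes $\bpsi_i$ are pulled back from $\Mbar_{g,k}$. On every moduli space, $\pi$ and $f$ denote the universal curve and the universal map. For a character $S$ of $\bZ_a$ put
\[
E^S=(R^1\pi_*f^*S)^\vee,\qquad \Lambda^S(w)=\sum_j(-1)^jc_j(E^S)\,w^{\rk E^S-j}.
\]
We use the trivial character $1$, the character $U$ sending $1$ to $e^{2\pi\ii/a}$, and its dual $U^\vee$. Let $\delta$ be $1$ on the locus of trivial $\bZ_a$-bundles and $0$ on the other components.

Write $[y]$ and $\langle y\rangle$ for the floor and the fractional part of $y$. For $k\geq1$, let $\delta_k$ be $1$ if $a\mid k$ and $0$ otherwise, and set
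\[
D_k(\tau)=(-1)^{[k/a]}a^{1-\delta_k}\prod_{j=1}^{[k/a]}\frac{k\tau+j}{j}.
\]
Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a nonempty vector of positive integers, and let $\gamma=(\gamma_1,\dots,\gamma_n)$ have entries in $\{1,\dots,a-1\}$. The sums of their entries are $|\mu|$ and $|\gamma|$, and $\gamma-\mu$ stands for $(\gamma_1,\dots,\gamma_n,-\mu_1,\dots,-\mu_\ell)$ modulo $a$. Define
\begin{multline}\label{eqn:H}
H_{g,\mu,\gamma}(\tau)=\tau^{\ell-1}\prod_{i=1}^{\ell}D_{\mu_i}(\tau)\\
\cdot\int_{\Mbar_{g,\gamma-\mu}(\cB\bZ_a)}
\frac{\bigl(-\frac1a(\tau+\frac1a)\bigr)^{-\delta}\Lambda^U(\frac1a)\Lambda^{U^\vee}(-\tau-\frac1a)\Lambda^1(\tau)}
{\prod_{i=1}^{\ell}(1-\mu_i\bpsi_i)},
\end{multline}
where $\bpsi_i$ belongs to the marking with monodromy $-\mu_i$. In the unstable cases each $\Lambda^S$ is $1$, we have $\delta=1$ exactly when the monodromies are zero, and
\begin{equation}\label{eqn:unstable}
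\begin{aligned}
\int_{\Mbar_{0,(0)}(\cB\bZ_a)}\frac1{1-y\bpsi}&=\frac1{ay^2},\\
\int_{\Mbar_{0,(c,-c)}(\cB\bZ_a)}\frac1{(1-y_1\bpsi_1)(1-y_2\bpsi_2)}&=\frac1{a(y_1+y_2)},
\end{aligned}
\end{equation}
with $y_2=0$ allowed. Each $H_{g,\mu,\gamma}$ is a \emph{polynomial} in $\tau$. Indeed, $\delta=1$ can occur only when $a\mid\mu_1$, and then $\tau+\frac1a$ divides $D_{\mu_1}(\tau)$.

With $p_\mu=\prod p_{\mu_i}$ and $x_\gamma=\prod x_{\gamma_j}$, the framed one-leg vertex is
\begin{equation}\label{eqn:G}
G=\sum_{g,\mu,\gamma}\frac{\ii^{\,\ell-|\mu|}\lambda^{2g-2+\ell}}{|\Aut(\mu)||\Aut(\gamma)|}H_{g,\mu,\gamma}(\tau)\,p_\mu x_\gamma,
\qquad G^\bullet=\exp G,
\end{equation}
where $\mu$ and $\gamma$ are taken up to order. All our generating series lie in $\bC[\tau]((\lambda))[[p,x]]$.

For the other side of the formula, put $\omega=e^{\pi\ii/a}$. Define $q,q_1,\dots,q_{a-1}$, together with their fractional powers, by
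\[
\log q=\ii(\lambda-\pi),\qquad
\log q_k=-\frac{2\pi\ii}{a}-\frac1a\sum_{j=1}^{a-1}\omega^{-2jk}(\omega^j-\omega^{-j})x_j .
\]
This is the change of variables of \cite{Zong}, with the branches made explicit. Let $s_\nu(p)$ be the Schur function written in the power sums $p_d$. Let $s_\nu(-q_\bullet)$ be its value on the alphabet $\{(-q)^jq_{k+1}\cdots q_{a-1}: j\geq0,\ 0\leq k<a\}$, that is, at
\[
p_d=\frac{1}{1-(-q)^d}\sum_{k=0}^{a-1}(q_{k+1}\cdots q_{a-1})^d .
\]
Write $\nu'$ for the conjugate partition and $\kappa_\nu=\sum_i\nu_i(\nu_i-2i+1)$. Set $P=q^{1/2}\prod_{k=1}^{a-1}q_k^{-k/a}$ and
\[
R^\bullet=\sum_\nu P^{|\nu|}s_{\nu'}(-q_\bullet)\,e^{\ii\kappa_\nu\tau\lambda/2}\,s_\nu(p),\qquad R=\log R^\bullet .
\]
By the orthogonality of the characters of $S_d$, this is the series $R$ of \cite{Zong}.

\begin{Theorem}[{\cite[Theorem 1]{Zong}}]\label{thm:MV}
For every $a\geq1$ we have $G=R$.
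\end{Theorem}

The case $a=1$ is the original Mari\~no-Vafa formula. The dependence on $\tau$ is governed by the cut-and-join operator
\[
\Delta=\frac12\sum_{\alpha,\beta\geq1}\Bigl((\alpha+\beta)p_\alpha p_\beta\frac{\partial}{\partial p_{\alpha+\beta}}
+\alpha\beta\,p_{\alpha+\beta}\frac{\partial^2}{\partial p_\alpha\partial p_\beta}\Bigr).
\]
Sections \ref{sec:moduli} and \ref{sec:loc}, which are independent of Section \ref{sec:initial}, prove the following.

\begin{Theorem}[Cut-and-join equation]\label{thm:key}
$\dfrac{\partial G^\bullet}{\partial\tau}=\ii\,\lambda\,\Delta G^\bullet$.
\end{Theorem}

Theorem \ref{thm:key} says that $e^{-\ii\lambda\tau\Delta}G^\bullet$ is independent of $\tau$, so
\begin{equation}\label{eqn:flow}
G^\bullet=e^{\ii\lambda\tau\Delta}\bigl(G^\bullet|_{\tau=0}\bigr).
\end{equation}
The series $R^\bullet$ satisfies the same equation, by the classical identity $\Delta s_\nu=\frac12\kappa_\nu s_\nu$ (see \cite{Gou}). Theorem \ref{thm:MV} is therefore reduced to its case $\tau=0$, which is Proposition \ref{prop:initial}.

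\subsection{The formula for an abelian group}\label{sec:abelian}
Every character of a finite abelian group $A$ has the form $\phi^*U$ for a surjection $\phi:A\to\bZ_a$. Let $K=\ker\phi$, and let $\gamma$ be a vector with entries in $A\setminus K$. For each $\mu$ choose lifts $\bar\mu_i\in A$ of the classes $\mu_i\in\bZ_a$, such that $\sum\bar\mu_i=\sum\gamma_j$ whenever this equality holds modulo $K$.

Define $H^\phi_{g,\mu,\gamma}$ by \eqref{eqn:H} with the following changes. The integral is over $\Mbar_{g,\gamma-\bar\mu}(\cB A)$, the character $\phi^*U$ replaces $U$, we have $\delta=1$ where the monodromy group lies in $K$, and $|A|$ replaces $a$ in \eqref{eqn:unstable}. Put
\[
G^\phi_\gamma(\lambda;\tau;p)=\sum_{g,\mu}\frac{\ii^{\,\ell-|\mu|}\lambda^{2g-2+\ell}}{|\Aut(\mu)||\Aut(\phi(\gamma))|}H^\phi_{g,\mu,\gamma}(\tau)\,p_\mu,
\]
and let $R_{\phi(\gamma)}(\lambda;\tau;p)$ be the coefficient of $x_{\phi(\gamma)}$ in $R$.

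\begin{Theorem}[{\cite[Theorem 3]{Zong}}]\label{thm:abelian}
$G^\phi_\gamma(\lambda;\tau;p)=|K|\,R_{\phi(\gamma)}\bigl(|K|\lambda;\tau;p/|K|\bigr)$.
\end{Theorem}

In \cite{Zong} the symmetry factor is written $|\Aut(\gamma)|$. This agrees with ours unless two different entries of $\gamma$ have the same image under $\phi$. If they do, that normalization requires the extra factor $|\Aut(\phi(\gamma))|/|\Aut(\gamma)|$ on the right.

\subsection{Earlier proofs}
For $a=1$ there are three standard proofs, surveyed in \cite{Liu1}. The first \cite{LLZ1} derives the cut-and-join equation by functorial localization along the branch morphism of a space of relative stable maps. The second \cite{LLZ2,Liu1} derives \eqref{eqn:flow} by relative virtual localization. It evaluates rubber integrals of all genera as double Hurwitz numbers, and then applies the Burnside formula. The third \cite{OP} uses ordinary stable maps, but takes the ELSV formula and the $\lambda_g$ integrals as input and must then solve a system of bilinear relations. The proof in \cite{Zong} is the orbifold version of the second. Its two-leg extension \cite{RZ} and the recent work \cite{YZ} on the refined vertex also use relative stable maps. For the initial value, \cite{LLZ1,Liu1,Zong} quote the Faber-Pandharipande evaluation \cite{FP} of $\int_{\Mbar_{g,1}}\lambda_g\psi^{2g-2}$.

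The proof below needs none of these inputs. From geometry it takes the localization formula for ordinary twisted stable maps, Riemann-Roch, Mumford's relation and the string equation. From combinatorics it takes the Cauchy identity and the eigenvalues of $\Delta$.

Several of its ideas are borrowed. The reduction to a cut-and-join equation and an initial value is from \cite{LLZ1}, as is the use of Mumford's relation over $\infty$. Sections \ref{sec:zero} and \ref{sec:schur} redo the computation of \cite[Section 2]{Zong}. Encoding the framing in the degrees of two line bundles comes from \cite{LLLZ}; see \cite{FLZ} for orbifolds. Replacing tangency conditions by a root of large order goes back to \cite{Cad,ACW}, and such roots are used in localization arguments in \cite{JPT,JPPZ}; we need no comparison between relative and orbifold invariants. Extracting Hodge integral relations from localization on $\bP^1$ is the method of \cite{FP}. What is new, as far as we know, is the first-order expansion at every integer framing, and the observation (Lemma \ref{lem:B}) that the cut-and-join equation determines its own initial value.

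\subsection{Two standard formulas}
A line bundle $L$ on a twisted curve $C$ of genus $g$ satisfies
\begin{equation}\label{eqn:RR}
\chi(C,L)=1-g+\deg L-\sum_{\text{markings }y}\age_y(L)
\end{equation}
by \cite[Theorem 7.2.1]{AGV}. The age of $f^*U$ at a marking with monodromy $c$ is $\langle c/a\rangle$. Mumford's relation, in the form proved in \cite[Proposition 3.2]{BGP}, states that for every character $S$
\begin{equation}\label{eqn:Mumford}
\Lambda^S(w)\,\Lambda^{S^\vee}(-w)=w^{\rk E^S}(-w)^{\rk E^{S^\vee}}.
\end{equation}

\section{Initial value}\label{sec:initial}

In this section we deduce the following from Theorem \ref{thm:key}.

\begin{proposition}\label{prop:initial}
$G|_{\tau=0}=R|_{\tau=0}$.
\end{proposition}

Let $b_0=1$, let $b_g=\int_{\Mbar_{g,1}}\lambda_g\psi^{2g-2}$ for $g>0$, and put $B(\lambda)=\sum b_g\lambda^{2g}$. For $0\leq k<a$ put
\[
t_k=\frac{(2k+1)\pi\ii}{a}-\frac1a\sum_{j=1}^{a-1}\omega^{-(2k+1)j}x_j .
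\]

\subsection{The vertex at $\tau=0$}\label{sec:zero}
The factor $\tau^{\ell-1}$ in \eqref{eqn:H} leaves only the terms with $\mu=(d)$. Suppose that $d\equiv|\gamma|\pmod a$. By \eqref{eqn:RR},
\[
\rk E^U-\delta=g-1+\tfrac{|\gamma|}a+\langle-\tfrac da\rangle,\qquad
\rk E^{U^\vee}-\delta=g-1+n-\tfrac{|\gamma|}a+\langle\tfrac da\rangle .
\]
These add up to $2g-1+n-\delta_d$. By \eqref{eqn:Mumford}, the numerator of the integrand in \eqref{eqn:H} becomes
\[
(-1)^{n-1-|\gamma|/a+\langle d/a\rangle}\,a^{-(2g-1+n-\delta_d)}\,\lambda_g
\]
at $\tau=0$. Pushing forward to $\Mbar_{g,n+1}$ multiplies by $a^{2g-1}$, and the string equation gives $\int_{\Mbar_{g,n+1}}\lambda_g/(1-d\psi)=d^{2g-2+n}b_g$. The conventions \eqref{eqn:unstable} give the same values in the unstable cases. Hence
\begin{align*}
H_{g,(d),\gamma}(0)&=(-1)^{n-1+(d-|\gamma|)/a}\,a^{1-n}d^{2g-2+n}b_g\\
&=-d^{2g-2}b_g\sum_{\zeta^a=-1}\zeta^d\prod_{j=1}^n\Bigl(-\frac da\,\zeta^{-\gamma_j}\Bigr).
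\end{align*}
The last expression is also correct when $d\not\equiv|\gamma|$, since it then vanishes. Summing over $\gamma$ exponentiates the product, and with $\zeta=\omega^{2k+1}$ we get
\begin{equation}\label{eqn:G0}
G|_{\tau=0}=-\sum_{d\geq1}\ii^{\,1-d}\,\frac{B(d\lambda)}{d^2\lambda}\,p_d\sum_{k=0}^{a-1}e^{dt_k}.
\end{equation}

\subsection{The series $B$}
The next formula is due to Faber and Pandharipande \cite{FP}. Here it comes from the degree two part of Theorem \ref{thm:key}.

\begin{lemma}\label{lem:B}
$B(\lambda)=\dfrac{\lambda/2}{\sin(\lambda/2)}$.
\end{lemma}

\begin{proof}
Take $a=1$, and write $G^\bullet=1+F_1p_1+F_2p_2+Yp_1^2+\cdots$, with coefficients depending on $\tau$. By \eqref{eqn:G0}, $F_1(0)=B(\lambda)/\lambda$ and $F_2(0)=\ii B(2\lambda)/(4\lambda)$. The operator $\Delta$ kills $p_1$ and exchanges $p_2$ with $p_1^2$. So \eqref{eqn:flow} shows that $F_1$ is independent of $\tau$ and that
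\[
Y(\tau)=Y(0)\cos\lambda\tau+\ii F_2(0)\sin\lambda\tau .
\]
The coefficient of $p_1^2$ in $G$ is $Y-\frac12F_1^2$, and by \eqref{eqn:H} it is divisible by $\tau(\tau+1)$. Thus $Y(-1)=Y(0)=\frac12F_1^2$, which gives
\[
B(2\lambda)=\frac{\tan(\lambda/2)}{\lambda/2}\,B(\lambda)^2 .
\]
For $g\geq1$, the coefficient of $\lambda^{2g}$ expresses $(4^g-2)b_g$ in terms of $b_0,\dots,b_{g-1}$. So the equation has only one even solution with constant term $1$, and $(\lambda/2)/\sin(\lambda/2)$ is such a solution.
\end{proof}

\subsection{Proof of Proposition \ref{prop:initial}}\label{sec:schur}
From the definitions, $\log q_k=t_{k-1}-t_k$ and $\sum_kt_k=a\pi\ii$. It follows that $-\sum_k\frac ka\log q_k=t_{a-1}-\pi\ii$, and therefore
\[
P\,q_{k+1}\cdots q_{a-1}=\ii\,e^{\ii\lambda/2}e^{t_k}.
\]
The Cauchy identity \cite[I.4]{Mac} states that
\[
\sum_\nu s_{\nu'}(\tilde p)s_\nu(p)=\exp\sum_{d\geq1}\frac{(-1)^{d-1}}{d}\tilde p_dp_d .
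\]
It gives
\begin{align*}
R|_{\tau=0}&=\sum_{d\geq1}\frac{(-1)^{d-1}}{d}\,\frac{\ii^{\,d}e^{\ii d\lambda/2}}{1-e^{\ii d\lambda}}\,p_d\sum_{k=0}^{a-1}e^{dt_k}\\
&=-\sum_{d\geq1}\frac{\ii^{\,1-d}}{2d\sin(d\lambda/2)}\,p_d\sum_{k=0}^{a-1}e^{dt_k}.
\end{align*}
By Lemma \ref{lem:B}, this equals \eqref{eqn:G0}.\qed

\section{Moduli spaces of stable maps to a football}\label{sec:moduli}

\subsection{Moduli spaces}
Fix $g,\mu,\gamma$ as in \eqref{eqn:H}, put $d=|\mu|$, and choose an integer $r>d$. Let $X$ be $\bP^1$ with a root of order $a$ at $0$ and a root of order $r$ at $\infty$. The reduced points $z_0\cong\cB\bZ_a$ and $z_\infty\cong\cB\bZ_r$ are divisors of degrees $1/a$ and $1/r$. Each isotropy group acts on its tangent line through its character $U$.

Let $\cM$ be the stack of connected twisted stable maps to $X$ of genus $g$ and degree $d$, with $n$ markings over $z_0$ of monodromies $\gamma_j\in\bZ_a$, and $\ell$ markings over $z_\infty$ of monodromies $\mu_i\in\bZ_r$. It is proper and carries a virtual class \cite{AGV}. We have $\deg f^*T_X=d/a+d/r$, and the ages over $z_\infty$ add up to $d/r$. By \eqref{eqn:RR}, the virtual dimension is
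\[
N=3g-3+n+\ell+\chi(C,f^*T_X)=2g-2+n+\ell+\frac{d-|\gamma|}{a}.
\]

\subsection{Torus action}
Let $T=\bC^*$ act on $\bP^1$ with tangent weights $u$ at $0$ and $-u$ at $\infty$. After passing to a finite cover of $T$ we may lift the action to $X$, and we allow fractional weights. Fix an integer $m\geq0$ and put
\[
L_+=\cO_X(ma\,z_0),\qquad L_-=\cO_X(-(ma+1)z_0).
\]
The line bundle of an invariant divisor is always linearized so that the rational section $1$ is invariant. In particular $T_X\cong\cO_X(z_0+z_\infty)$ equivariantly. Both $T$ and $\bZ_r$ act trivially on the fibers of $L_\pm$ at $z_\infty$.

\subsection{A vanishing integral}
Consider the equivariant $K$-theory classes $V_\pm=-R\pi_*f^*L_\pm$ on $\cM$. By \eqref{eqn:RR},
\[
\rk V_+=g-1-md,\qquad \rk V_-=g-1+md+\frac da+\sum_{j=1}^n\Bigl(1-\frac{\gamma_j}a\Bigr),
\]
so $\rk V_++\rk V_-=N-\ell$. Let $\eu_\ep(V)=\sum_{j\geq0}c^T_j(V)\,\ep^{\rk V-j}$. This class is multiplicative in $V$. For a vector bundle it is the equivariant Euler class with all weights shifted by $\ep$. Define
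\[
I(\ep)=\ep^\ell\int_{[\cM]^\vir}\eu_\ep(V_+)\,\eu_{-\ep}(V_-)\ \in\ \bQ[u]((\ep^{-1})).
\]

\begin{lemma}\label{lem:vanish}
The coefficient of $\ep^1$ in $I(\ep)$ is zero.
\end{lemma}

\begin{proof}
It is the integral of an equivariant class of degree $N-1$ over a virtual class of dimension $N$ on a proper stack. So it is an element of $\bQ[u]$ of degree $-1$.
\end{proof}

\section{Virtual localization}\label{sec:loc}

We now compute $I(\ep)$ by localization. From here on we set $u=1$ and
\[
\tau=m+\ep .
\]
Put $W=T_X\oplus L_+\oplus L_-$. We write $\eu$ for the equivariant Euler class in which the weights coming from $L_\pm$ are shifted by $\pm\ep$. The characters and shifted weights of $W$ at the fixed points are:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & T_X & L_+ & L_-\\ \hline
z_0 & (U,\ \frac1a) & (1,\ \tau) & (U^\vee,\ -\tau-\frac1a)\\
z_\infty & (U,\ -\frac1r) & (1,\ \ep) & (1,\ -\ep)
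\end{array}
\]

\subsection{Fixed points}
The $T$-fixed loci of $\cM$ are indexed by connected bipartite graphs $\Gamma$ with vertex set $\Gamma_0\sqcup\Gamma_\infty$.
\begin{enumerate}
\item An edge $e$ is a rational component $C_e$ covering $X$ with degree $d_e$, totally ramified over $0$ and $\infty$. We have $\sum d_e=d$.
\item A vertex $v$ is a connected component, of genus $g_v$, of the preimage of $z_0$ or $z_\infty$. We have $\sum g_v+h^1(\Gamma)=g$. The degrees of the edges at $v$ form a vector $\nu(v)$ of length $\val(v)\geq1$.
\item A vertex in $\Gamma_0$ carries a subvector $\gamma(v)$ of the markings $\gamma$. A vertex in $\Gamma_\infty$ carries a subvector $\mu(v)$ of the markings $\mu$, of length $\ell_v$.
\end{enumerate}
To the vertices we attach the data
\[
(\cM_v,a_v,w_v)=\begin{cases}
\bigl(\Mbar_{g_v,\gamma(v)-\nu(v)}(\cB\bZ_a),\ a,\ 1\bigr),& v\in\Gamma_0,\\
\bigl(\Mbar_{g_v,\mu(v)-\nu(v)}(\cB\bZ_r),\ r,\ -1\bigr),& v\in\Gamma_\infty.
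\end{cases}
\]
A graph occurs exactly when the monodromies at each vertex add up to zero. For $v\in\Gamma_\infty$ this says $|\mu(v)|\equiv|\nu(v)|\pmod r$. Both sides lie between $0$ and $d<r$, so
\begin{equation}\label{eqn:balance}
|\mu(v)|=|\nu(v)|\qquad(v\in\Gamma_\infty).
\end{equation}
In particular $\ell_v\geq1$.

\subsection{The localization formula}
Let $W_v$ be the fiber of $W$ at the image of $v$. For an edge $e$ at $v$, let $W_{v,e}\subset W_v$ be the subspace fixed by $d_e\in\bZ_{a_v}$. The virtual localization formula \cite{GP} is worked out for toric orbifolds in \cite{Joh} and \cite[Section 9]{Liu2}. For $X$ it reads
\begin{equation}\label{eqn:loc}
I(\ep)=\ep^\ell\sum_\Gamma\frac1{|\Aut(\Gamma)|}\prod_eA_e\prod_v\int_{\cM_v}A_v\prod_{e\ni v}A_{v,e},
\end{equation}
where
\begin{gather*}
A_e=\frac1{d_e}\,\frac{\eu(H^1(C_e,f^*W))}{\eu(H^0(C_e,f^*W)')},\qquad
A_v=\eu(-R\pi_*f^*W_v),\\
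A_{v,e}=\frac{a_v\,\eu(W_{v,e})}{w_v/d_e-\bpsi_e}.
\end{gather*}
The prime deletes the single zero weight of $H^0(C_e,f^*T_X)$, which cancels against the rotation of $C_e$. Rational functions of $\ep$ are expanded in $\ep^{-1}$.

We recall where the factors come from. The Euler classes are those of the normalization sequence of $f^*W$. The summand $T_X$ contributes to the virtual normal bundle, and the summands $L_\pm$ give the integrand. The cover $C_e\to X$ has $d_e$ automorphisms. A node with isotropy of order $\rho$ has gluing multiplicity $a_v/\rho$, and its smoothing has Euler class $(w_v/d_e-\bpsi_e)/\rho$, so $\rho$ cancels.

Unstable vertices are evaluated by \eqref{eqn:unstable}, with $a_v$ in place of $a$. This gives the usual factors: $w_v/d_e$ for an unmarked end of $C_e$, $1$ for a marked end, and $a_v\eu(W_{v,e})/(w_v/d_e+w_v/d_{e'})$ for a node joining $C_e$ to $C_{e'}$.

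\subsection{Contribution of a graph}
For $v\in\Gamma_\infty$ put
\begin{gather*}
\chi_v=2g_v-2+\val(v)+\ell_v\geq0,\\
c_v=(-1)^{g_v-1}\int_{\cM_v}\Lambda^U\bigl(-\tfrac1r\bigr)\prod_{e\ni v}\frac{rd_e}{1+d_e\bpsi_e}.
\end{gather*}
The rational number $c_v$ does not depend on $\ep$.

\begin{proposition}\label{prop:graph}
We have
\begin{equation}\label{eqn:graph}
(-1)^{md}I(\ep)=\sum_\Gamma\frac1{|\Aut(\Gamma)|}\prod_{v\in\Gamma_0}H_{g_v,\nu(v),\gamma(v)}(m+\ep)\prod_{v\in\Gamma_\infty}c_v\,\ep^{\chi_v}.
\end{equation}
In particular, every graph contributes a polynomial in $\ep$.
\end{proposition}

\begin{proof}
\emph{Edges.} Let $k=d_e$ and $h=[k/a]$. Since $k<r$, the pushforwards of $f^*T_X$, $f^*L_+$ and $f^*L_-$ to the coarse curve of $C_e$ are the sheaves $\cO(M\cdot0)$ with
\[
M=h,\qquad M=mk,\qquad M=-(mk+h+1-\delta_k),
\]
respectively. The coarse curve has tangent weight $1/k$ at $0$. If $M\geq0$, then $\cO(M\cdot0)$ has only $H^0$, with weights $j/k$ for $0\leq j\leq M$. If $M<0$, it has only $H^1$, with weights $-j/k$ for $0<j<-M$. Therefore
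\[
A_e=\frac1k\cdot\frac{k^h}{h!}\cdot\frac{\prod_{j=1}^{mk+h-\delta_k}(-\ep-\frac jk)}{\prod_{j=0}^{mk}(\ep+\frac jk)}
=\frac{(-1)^{mk}}{k\ep}\cdot\frac{k^h}{h!}\prod_{j=1}^{h-\delta_k}\Bigl(-\tau-\frac jk\Bigr).
\]

\emph{Vertices over $z_0$.} If $v\in\Gamma_0$ is an end of $e$, the table gives
\[
A_{v,e}=\frac{ak\tau\,\bigl(\frac1a(-\tau-\frac1a)\bigr)^{\delta_k}}{1-k\bpsi_e}.
\]
When $\delta_k=1$ we have $1/a=h/k$, so $A_{v,e}$ supplies the factor $j=h$ that is missing from $A_e$. Thus in both cases
\[
A_eA_{v,e}=\frac{(-1)^{mk}}{\ep}\cdot\frac{\tau D_k(\tau)}{1-k\bpsi_e}.
\]
Moreover,
\[
A_v=\tau^{-1}\bigl(-\tfrac1a(\tau+\tfrac1a)\bigr)^{-\delta}\Lambda^U(\tfrac1a)\Lambda^{U^\vee}(-\tau-\tfrac1a)\Lambda^1(\tau).
\]
Comparing with \eqref{eqn:H}, we see that $v$ and its edges contribute $H_{g_v,\nu(v),\gamma(v)}(\tau)$, times $(-1)^{md_e}/\ep$ for each edge. Over the whole graph the signs multiply to $(-1)^{md}$.

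\emph{Vertices over $z_\infty$.} Let $v\in\Gamma_\infty$. Each $d_e$ is nonzero in $\bZ_r$, so $T_X$ contributes neither to $W_{v,e}$ nor to $R^0\pi_*f^*W_v$. By the table and \eqref{eqn:Mumford},
\[
A_v=(-\ep^2)^{g_v-1}\Lambda^U(-\tfrac1r),\qquad A_{v,e}=\frac{rd_e\,\ep^2}{1+d_e\bpsi_e}.
\]
Assign to $v$ the remaining factor $1/\ep$ of each of its edges, and the part $\ep^{\ell_v}$ of the factor $\ep^\ell$ in \eqref{eqn:loc}. The total is $c_v\ep^{\chi_v}$.
\end{proof}

We need $c_v$ only when $\chi_v\leq1$. Since $\val(v)\geq1$ and $\ell_v\geq1$, this forces $g_v=0$.

\begin{lemma}\label{lem:c}
If $\chi_v=0$ then $c_v=1$. If $\chi_v=1$ then $c_v=\prod_{e\ni v}(-d_e)$.
\end{lemma}

\begin{proof}
If $\chi_v=0$, then $v$ has one edge and one marking, and \eqref{eqn:unstable} gives $c_v=-rd_e/(-rd_e)=1$. If $\chi_v=1$, then $\cM_v$ has degree $1/r$ over the point $\Mbar_{0,3}$. By \eqref{eqn:balance} the ages of $f^*U$ add up to $\val(v)$, so $\rk E^U=\val(v)-1$. Hence
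\[
c_v=-\frac1r\Bigl(-\frac1r\Bigr)^{\val(v)-1}\prod_{e\ni v}rd_e=\prod_{e\ni v}(-d_e).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Take the coefficient of $\ep^1$ in \eqref{eqn:graph}. Only graphs with $\sum\chi_v\leq1$ contribute. A vertex with $\chi_v=0$ is a leaf carrying one marking $\mu_i$, and its edge has degree $\mu_i$. Since $\Gamma$ is connected, there are three cases.
\begin{enumerate}
\item Every $\chi_v$ is zero. Then $\Gamma_0$ is a single vertex, and the graph contributes $H_{g,\mu,\gamma}(m+\ep)$. Its linear coefficient is $H'_{g,\mu,\gamma}(m)$.
\item One vertex $v\in\Gamma_\infty$ has two markings $\mu_i,\mu_j$ and one edge, of degree $\mu_i+\mu_j$. Again $\Gamma_0$ is a single vertex, and $c_v=-(\mu_i+\mu_j)$.
\item One vertex $v\in\Gamma_\infty$ has one marking $\mu_i$ and two edges, of degrees $\alpha$ and $\beta$ with $\alpha+\beta=\mu_i$. Then $c_v=\alpha\beta$. The two edges end either at a single vertex of genus $g-1$, or at two vertices whose genera add up to $g$.
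\end{enumerate}
The graphs in (1) and (2) have no nontrivial automorphisms. In (3), ordering the two edges at $v$ replaces $1/|\Aut(\Gamma)|$ by $1/2$. So Lemma \ref{lem:vanish} says that the identity
\begin{multline}\label{eqn:rec}
H'_{g,\mu,\gamma}=\sum_{i<j}(\mu_i+\mu_j)H_{g,(\mu_i+\mu_j,\,\mu^{ij}),\gamma}\\
-\frac12\sum_i\sum_{\alpha+\beta=\mu_i}\alpha\beta\Bigl(H_{g-1,(\alpha,\beta,\mu^i),\gamma}
+\sum H_{g',(\alpha,\mu'),\gamma'}H_{g'',(\beta,\mu''),\gamma''}\Bigr)
\end{multline}
holds at $\tau=m$. Here $\mu^i$ and $\mu^{ij}$ are $\mu$ with the indicated entries omitted. The last sum is over $g'+g''=g$ and over all splittings $\mu^i=\mu'\sqcup\mu''$ and $\gamma=\gamma'\sqcup\gamma''$ of the labeled markings.

Both sides of \eqref{eqn:rec} are polynomials in $\tau$ that do not involve $m$, and $m\geq0$ was arbitrary. Hence \eqref{eqn:rec} holds for all $\tau$.

Multiply \eqref{eqn:rec} by $\ii^{\,\ell-|\mu|}\lambda^{2g-2+\ell}p_\mu x_\gamma/(\ell!\,n!)$, and sum over $g$ and all ordered vectors $\mu,\gamma$. The left side becomes $\partial G/\partial\tau$. Each term on the right occurs in \eqref{eqn:G}, or in a product of two copies of it, with one power of $\lambda$ fewer. The terms of the first sum have $\ell-1$ parts and so gain a factor $\ii$. The others have $\ell+1$ parts in total and gain $-\ii^{\,-1}=\ii$. We obtain
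\begin{multline*}
\frac{\partial G}{\partial\tau}=\frac{\ii\lambda}{2}\sum_{\alpha,\beta\geq1}\biggl((\alpha+\beta)p_\alpha p_\beta\frac{\partial G}{\partial p_{\alpha+\beta}}\\
+\alpha\beta\,p_{\alpha+\beta}\Bigl(\frac{\partial^2G}{\partial p_\alpha\partial p_\beta}+\frac{\partial G}{\partial p_\alpha}\frac{\partial G}{\partial p_\beta}\Bigr)\biggr).
\end{multline*}
Multiplying by $G^\bullet=\exp G$ gives Theorem \ref{thm:key}. Together with Section \ref{sec:initial}, this completes the proof of Theorem \ref{thm:MV}.\qed

\subsection{Abelian groups}
It remains to prove Theorem \ref{thm:abelian}. We argue as in \cite{JPT,Zong}, in the notation of Section \ref{sec:abelian}, and show that
\begin{equation}\label{eqn:K}
H^\phi_{g,\mu,\gamma}=|K|^{2g-1}H_{g,\mu,\phi(\gamma)}.
\end{equation}
Both sides vanish unless $\sum\bar\mu_i=\sum\gamma_j$, so assume this equality. The unstable cases hold by convention. In the stable cases, consider the morphism
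\[
\Mbar_{g,\gamma-\bar\mu}(\cB A)\longrightarrow\Mbar_{g,\phi(\gamma)-\mu}(\cB\bZ_a)
\]
that divides an $A$-cover $\tilde C$ by $K$. Since $K$ acts trivially on the three characters involved, their isotypic parts in $H^*(\tilde C,\cO)$ and $H^*(\tilde C/K,\cO)$ agree. So the integrand of $H^\phi$ is pulled back from that of $H$.

Over a smooth curve, a monodromy homomorphism to $\bZ_a$ has $|K|^{2g}$ lifts to $A$ with the prescribed values at the markings, and lifting multiplies the order of the automorphism group by $|K|$. The morphism therefore has degree $|K|^{2g-1}$ over every component, which proves \eqref{eqn:K}. Finally,
\[
|K|^{2g-1}\lambda^{2g-2+\ell}p_\mu=|K|\,(|K|\lambda)^{2g-2+\ell}\prod_{i=1}^\ell\frac{p_{\mu_i}}{|K|},
\]
so Theorem \ref{thm:abelian} follows from \eqref{eqn:K} and Theorem \ref{thm:MV}.\qed

\end{document}
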